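# The sharp range of exponents for isoparametric nodal solutions of Yamabe-type equations on spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández, Palmas and Petean constructed solutions of $-\Delta u+\lambda u=\lambda|u|^{p-1}u$ on $\mathbb S^n$ with arbitrarily many isoparametric nodal hypersurfaces, for $p$ strictly below the critical exponents of both focal submanifolds. We determine all exponents for which such solutions, constant along the isoparametric family, can exist. At the smaller critical exponent we give a necessary and sufficient condition on $\lambda$ and the multiplicities. Above it the number of nodal hypersurfaces is bounded, except at one isolated exponent where every number can occur again. We also find the blow-up rates. As an application, the Yamabe equation on $\mathbb CP^j$, $\mathbb HP^j$ or $\mathbb OP^2$ has radial solutions with every number of nodal spheres if and only if the real dimension is at least $11$.

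## 1. Introduction

Let $S\subset\mathbb S^n$, $n\ge3$, be a closed connected isoparametric hypersurface with $\ell$ distinct principal curvatures and multiplicities $a\ge b\ge1$. Then $n-1=\ell(a+b)/2$. The two focal submanifolds $M_a$ and $M_b$ have codimensions $a+1$ and $b+1$; they are distinct even when $a=b$. For $\lambda>0$ and $p>1$ consider

$$-\Delta u+\lambda u=\lambda|u|^{p-1}u\qquad\text{on }\mathbb S^n.\tag{1.1}$$

Call $u$ *invariant* if it depends only on $t=\frac\ell2\operatorname{dist}(\cdot,M_a)\in[0,\pi/2]$. The nodal set of a nonzero invariant solution consists of finitely many hypersurfaces parallel to $S$. Their number is the *nodal number* of $u$. Let $K(p,\lambda)\in\{0,1,\dots,\infty\}$ be the supremum of the nodal numbers. Put

$$p_m=\frac{m+3}{m-1}\quad(p_1=\infty),\qquad \lambda_a=\frac{\ell^2(a^2-1)(a+3b)}{16a},\qquad \lambda_b=\frac{\ell^2(b^2-1)(b+3a)}{16b}.$$

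Then $\frac{n+2}{n-2}\le p_a\le p_b$, and the first inequality is strict for $\ell\ge2$.

### Known results

Henry [H] found one invariant nodal solution. Fernández and Petean [FP] obtained every nodal number for the Yamabe equation when $\ell\ge2$; see also [ClSS].

Fernández, Palmas and Petean [FPP, Theorem 1.1] proved that $K(p,\lambda)=\infty$ for $p<p_a$, with blow-up on at least one focal submanifold. In the arXiv version, the labelling of the focal dimensions makes the stated range read $p<p_b$. The proof assumes $p<p_a$, which is inequality (2.6) there. Theorem 1 below shows that this is the correct reading.

The strongest subsequent result that we know is due to Julio-Batalla and Petean [JP, Theorem 2.2]: for $p<p_a$, every nodal number occurs. The later variational and bifurcation results [J, St] also work below $p_a$.

For $\ell=1$, the exponent $p_a$ is the Sobolev exponent and the problem is of Brezis–Nirenberg type. In that setting the threshold dimension $7$ is classical [CeSS, ABP], solutions of large energy are known [V], and sign-changing bubble towers have been constructed [Pr]. We know of no previous result on $K(p,\lambda)$ for $p\ge p_a$ when $a>b$.

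### New results

**Theorem 1.** *Every integer $k$ with $0\le k\le K(p,\lambda)$ is the nodal number of an invariant solution of* (1.1). *Moreover:*

**(a)** *If $p<p_a$, then $K=\infty$.*

**(b)** *If $p=p_a$, then $K=\infty$ if and only if*
$$\big(a\ge6\ \text{ and }\ \lambda<\lambda_a\big)\qquad\text{or}\qquad\big(a\ge10,\ a>b\ \text{ and }\ \lambda=\lambda_a\big).$$

**(c)** *If $p>p_a$ and $p\ne p_b$, then $K<\infty$.*

**(d)** *Let $p=p_b>p_a$. If $b\le5$ or $\lambda\ge\lambda_b$, then $K<\infty$. If $b\ge6$, there is $\varepsilon>0$ such that $K=\infty$ for all $\lambda\in(\lambda_b-\varepsilon,\lambda_b)$.*

Part (a) is the known case. The theorem shows that $K=\infty$ for *every* $\lambda>0$ exactly when $p<p_a$, and for *some* $\lambda>0$ exactly when

$$p\in(1,p_a)\cup\{p_m:\ m\in\{a,b\},\ m\ge6\}.$$

For example, take the Clifford hypersurface $\mathbb S^7\times\mathbb S^6\subset\mathbb S^{14}$ and $\lambda$ slightly below $315/8$. The previously known range is $(1,\frac53)$. The exact set of exponents for which every nodal number occurs is $(1,\frac53]\cup\{\frac95\}$.

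The next theorem sharpens the blow-up statement of [FPP]. We write $f\asymp g$ if $f/g$ stays between two positive constants, and $u(M_m)$ for the value of $u$ on $M_m$.

**Theorem 2.** *Suppose $K(p,\lambda)=\infty$, and let $u_k$ be any invariant solution with nodal number $k$. As $k\to\infty$, the following hold.*

**(a)** *If $p<p_a$, then $u_k$ blows up on both focal submanifolds, and*
$$|u_k(M_m)|\asymp k^{\tau_m},\qquad \tau_m=\frac{2(p+3)}{(p-1)\,(p+3-m(p-1))},\qquad m=a,b.$$

**(b)** *If $a>b$ and $p=p_m$ with $m\in\{a,b\}$, then*
$$\frac{\log\log|u_k(M_m)|}{k}\longrightarrow\begin{cases}\log\frac{m-1}{m-5}&\text{if }\lambda<\lambda_m,\\[2pt] \log\frac{m-1}{m-9}&\text{if }\lambda=\lambda_m.\end{cases}$$
*For $m=a$, the $u_k$ are uniformly bounded on compact subsets of $\mathbb S^n\setminus M_a$.*

**(c)** *If $a=b$ and $p=p_a$, the sum of $\log\log(e+|u_k|)$ over the two focal submanifolds is asymptotic to $k\log\frac{a-1}{a-5}$.*

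The larger exponent $p_b$ is also a sharp threshold, for large $\lambda$.

**Theorem 3.**

**(a)** *If $p<p_b$, then $K(p,\lambda)\to\infty$ as $\lambda\to\infty$. For $b=1$ this covers all $p>1$.*

**(b)** *If $p\ge p_b$, then $K(p,\lambda)=0$ for all large $\lambda$.*

**(c)** *If $a>b$, $p_a\le p\le p_b$ and $\lambda=\ell(n+\ell-1)/(p-1)$, then every invariant solution is constant.*

The borderline case $\lambda=\lambda_a$ of Theorem 1(b) has a geometric meaning.

**Corollary 4.** *Let $X$ be $\mathbb CP^j$ or $\mathbb HP^j$ with $j\ge2$, or $\mathbb OP^2$, with its symmetric metric. Let $N=\dim_{\mathbb R}X$ and $o\in X$. Consider the nonzero solutions of the Yamabe equation*
$$-\Delta w+\tfrac{N-2}{4(N-1)}\mathrm{Scal}\cdot w=|w|^{4/(N-2)}w$$
*that depend only on the distance to $o$. If $N\ge11$, then for every $k$ there is one whose nodal set is exactly $k$ geodesic spheres. If $N\le10$, the number of nodal spheres is bounded.*

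The constructions for the Yamabe equation in [FPP, JP] exclude this symmetry, because it has a fixed point. Dimension $11$ also appears in the existence theorem of Ammann and Humbert [AH], which gives one nodal solution.

**Scope.** All nonexistence statements concern invariant solutions only. In Theorem 1(d) with $b\ge6$, we do not determine exactly which $\lambda<\lambda_b$ give $K=\infty$. Not all of them do: for $p=p_b$, the value in Theorem 3(c) is $\lambda_b-\ell^2(b-1)(b+3)(a-b)/(16b)$. In every other case Theorem 1 decides whether $K$ is finite.

**Methods.** We use the double shooting of [FP] and an Emden–Fowler change of variables, whose Hamiltonian is a generalized Pohozaev function in the sense of [SW]. Section 4 starts from the Pohozaev argument of [CK], also used in [FPP]. Theorem 3(c) is modelled on an identity of Giga and Kohn [GK].

## 2. The ODE and its normal form

Put $\Lambda=4\lambda/\ell^2$ and $u=\Lambda^{-1/(p-1)}w(t)$. By the standard reduction [FP, FPP], invariant solutions correspond to solutions $w\in C^2[0,\pi/2]$ of

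$$w''+hw'-\Lambda w+|w|^{p-1}w=0,\qquad h=\frac{q'}q,\qquad q=\sin^mt\,\cos^{\tilde m}t,\tag{2.1}$$

with $w'(0)=w'(\pi/2)=0$, where $(m,\tilde m)=(a,b)$. We call these *global solutions*. The proofs use only (2.1), so $a\ge b\ge1$ may be any integers.

The reflection $t\mapsto\pi/2-t$ exchanges $m$ and $\tilde m$. We therefore allow both $(m,\tilde m)=(a,b)$ and $(m,\tilde m)=(b,a)$, and study the end $t=0$, called the *$m$-end*.

For $d>0$ let $w_d$ solve (2.1) with $w_d(0)=d$ and $w_d'(0)=0$. Positive constants $c,C$ never depend on $d$. Local existence, uniqueness and continuous dependence follow from the usual contraction argument. The energy

$$E=\tfrac12w'^2+\tfrac1{p+1}|w|^{p+1}-\tfrac\Lambda2w^2$$

satisfies $E'=-hw'^2$. By Gronwall's inequality, $w_d$ exists on $[0,\pi/2)$. Its zeros are simple. Let $Z(d)$ be the number of zeros in $(0,\pi/4]$. We use two elementary facts.

**(F1)** The function $w_d/d$ depends continuously on $(d,\Lambda)\in[0,\infty)\times(0,\infty)$ in $C^1_{\rm loc}[0,\pi/2)$. At $d=0$ it is the solution $\varphi$ of $(q\varphi')'=\Lambda q\varphi$ with $\varphi(0)=1$, $\varphi'(0)=0$. We have $\varphi,\varphi'>0$ on $(0,\pi/2)$. For bounded $d$ there are no zeros in a fixed neighbourhood of $0$, so $Z(d)$ is bounded by Sturm comparison.

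**(F2)** Let $\rho=d^{-(p-1)/2}$. For large $d$, we have $E\le E(0)$ and $|w_d|\le d$ on the interval where $h\ge0$. Integrating the equation there gives $|w_d'|\le d^pt$. Hence $d/2\le w_d\le d$ on $[0,\rho]$.

### Change of variables

Set

$$\sigma=\frac{p-1}{p+3},\qquad\gamma=\frac2{p+3},\qquad s=\int_{\pi/4}^tq^{-\sigma},\qquad v=q^\gamma w.$$

Dots denote $d/ds$ and primes denote $d/dt$. Since $\sigma+2\gamma=1$ and $(p-1)\gamma=2\sigma$, we get $\dot v=q^{\sigma+\gamma}(w'+\gamma hw)$ and

$$\ddot v=Wv-|v|^{p-1}v,\qquad W=q^{2\sigma}\big(\Lambda+\gamma h'+\gamma(1-\gamma)h^2\big).\tag{2.2}$$

The Hamiltonian and its derivative are

$$H=\tfrac12\dot v^2-\tfrac12Wv^2+\tfrac1{p+1}|v|^{p+1},\qquad H'=-\tfrac12W'v^2.\tag{2.3}$$

At a zero of a nonzero solution, $H>0$. The quantities $E,v,W,H$ do not depend on which end is placed at $t=0$. We write $v_d,E_d,H_d$ for those belonging to $w_d$.

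Put

$$\alpha=m\sigma,\qquad\beta=\tilde m\sigma,\qquad A_j=\gamma j\big((1-\gamma)j-1\big),\qquad L=\Lambda-2\gamma(1-\gamma)m\tilde m-\gamma(m+\tilde m).$$

Then $\alpha-1$ has the sign of $p-p_m$. Also $A_m>0$ when $\alpha\ge1$, because $1-\gamma>\sigma$. With $y=\tan^2t$, substituting $h=m\cot t-\tilde m\tan t$ gives

$$W=y^{\alpha-1}(1+y)^{-\alpha-\beta}\big(A_m+Ly+A_{\tilde m}y^2\big).\tag{2.4}$$

Therefore $dW/dy=y^{\alpha-2}(1+y)^{-\alpha-\beta-1}\Pi(y)$, where

$$\Pi(y)=(\alpha-1)A_m+\big(\alpha L-(\beta+1)A_m\big)y+\big((\alpha+1)A_{\tilde m}-\beta L\big)y^2-(\beta-1)A_{\tilde m}y^3.\tag{2.5}$$

### The case $p=p_m$

Put $\nu=(m-1)/2$. Then

$$\alpha=1,\quad \beta=\tilde m/m,\quad \gamma m=\nu,\quad (1-\gamma)m=\nu+1,\quad p-1=2/\nu.$$

Consequently $A_m=\nu^2$, $A_{\tilde m}=\nu\beta((\nu+1)\beta-1)$ and $L=\Lambda-2\nu(\nu+1)\beta-\nu(1+\beta)$. Formula (2.5) becomes

$$(1+y)^{\beta+2}\frac{dW}{dy}=(\Lambda-\Lambda_*)(1-\beta y)+(\beta-1)\,y\,\big(\nu(\nu+2)\beta-A_{\tilde m}y\big),\tag{2.6}$$

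where

$$\Lambda_*=\nu(\nu+1)(1+3\beta)=\frac{(m^2-1)(m+3\tilde m)}{4m}=\frac{4\lambda_m}{\ell^2}.$$

As $t\to0$, we have $s=\log t+O(1)$, $y\asymp\dot y\asymp e^{2s}$ and $W\to\nu^2$.

## 3. An end with $p\ge p_m$

**Lemma 5.** *Let $p\ge p_m$ and $0<t_1<\pi/2$. Then*
$$H_d(t)=-\tfrac12\int_0^tW'v_d^2,\qquad\text{and}\qquad |v_d|+|\dot v_d|\le C\ \text{ on }(0,t_1]\ \text{ for all }d>0.$$
*The constant is locally uniform in $\Lambda$. If also $p\ge p_{\tilde m}$, the bound holds on $(0,\pi/2)$. On each compact subinterval of $(0,\pi/2)$, the number of zeros of $w_d$ is bounded independently of $d$.*

*Proof.* By (2.4), $W$ is bounded and $W'$ is integrable on $(0,t_1]$. The same holds on $(0,\pi/2)$ if $\beta\ge1$. For fixed $d$, both $v_d$ and $\dot v_d$ are $O(t^{m\gamma})$ as $t\to0$. Thus $H_d(0+)=0$, which gives the formula.

Since $W$ is bounded, there is $C_1$ with $H+C_1\ge\frac12\dot v^2+v^2+1$. By (2.3),
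$$\big|(\log(H+C_1))'\big|\le\tfrac12|W'|.$$
Integration gives the bound. The last assertion follows from Sturm comparison in (2.2). ∎

**Proposition 6.** *Let $p=p_m$, and suppose that $-\dot W\asymp e^{\kappa s}$ as $s\to-\infty$, where $\kappa>0$. If $\kappa\ge\nu$, then $Z$ is bounded. If $\kappa<\nu$, then*
$$Z(d)\sim\frac{\log\log d}{\log\frac{\nu}{\nu-\kappa}}\qquad(d\to\infty).$$

*Proof.* Fix $\mu\in(0,\nu)$, with $\mu>\kappa$ in the case $\kappa<\nu$. Choose $\epsilon>0$ and $s_0<0$ such that on $I=(-\infty,s_0]$,

$$\mu^2+\epsilon^{p-1}\le W\le\nu^2,\qquad-\dot W\asymp e^{\kappa s}.$$

Constants may depend on $\mu$. We regard $v=v_d$ and $H=H_d$ as functions of $s\in I$. By Lemma 5, $H$ is positive and increasing, and

$$H(s)\asymp\int_{-\infty}^se^{\kappa x}v(x)^2\,dx.\tag{3.1}$$

The definition of $H$ gives

$$\dot v^2\ge2H+\mu^2v^2\qquad\text{wherever }|v|\le\epsilon.\tag{3.2}$$

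At a critical point of $v$, positivity of $H$ gives $|v|^{p-1}>W$. Hence $|v|>\epsilon$ and $v\ddot v<0$ there, so every critical point is a strict local maximum of $|v|$. Also $v,\dot v>0$ near $-\infty$. The critical points $\xi_j$ and the zeros $z_j$ in $I$ therefore alternate:
$$\xi_1<z_1<\xi_2<z_2<\cdots.$$
Let $J$ be the number of critical points in $I$. By Lemma 5, $Z(d)=J+O(1)$.

Put $\eta_j=|\dot v(z_j)|=\sqrt{2H(z_j)}$. On each nodal interval, $\frac{d^2}{ds^2}|v|\le\nu^2|v|$. Variation of constants gives, on the two nodal intervals in $I$ adjacent to $z_j$,

$$|v(s)|\le\frac{\eta_j}{\nu}\sinh\big(\nu|s-z_j|\big)\le C\eta_je^{\nu|s-z_j|}.\tag{3.3}$$

**The case $\kappa\ge\nu$.** Suppose that $\xi_2$ exists. By (3.1), (3.3) and the boundedness of $v$,

$$\eta_1^2\le C\int_{-\infty}^{z_1}e^{\nu s}\min\{1,\eta_1^2e^{2\nu(z_1-s)}\}\,ds\le C\eta_1e^{\nu z_1}.$$

For the last step, substitute $x=e^{\nu s}$ and use $\int_0^\infty\min\{1,X^2/x^2\}\,dx=2X$.

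Thus $\eta_1\le Ce^{\nu z_1}$. Now (3.3) gives $\epsilon<|v(\xi_2)|\le Ce^{\nu\xi_2}$, so $\xi_2\ge-C$. Hence $v$ has at most one zero on a fixed half-line $(-\infty,-C]$. By Lemma 5, $Z$ is bounded.

**The case $\kappa<\nu$.**

*Step 1: $\int v^2\,ds\le C$ on each subinterval of $I$ where $v$ is monotone.* Equation (2.2) gives
$$\tfrac{p+3}2\dot v^2-\tfrac d{ds}(v\dot v)=(p+1)H+\tfrac{p-1}2Wv^2\ge cv^2.$$
On such a subinterval, $v\dot v$ is bounded and $\int\dot v^2\le2\sup|v|\sup|\dot v|\le C$. This proves the claim. In particular, the part of the subinterval where $|v|\ge\epsilon$ has length at most $C$.

*Step 2: for large $d$, the point $\xi_1$ exists and $\xi_1=-\nu^{-1}\log d+O(1)$.* Here $\rho=d^{-1/\nu}$. By (F2), $v\asymp de^{\nu s}$ for $s\le s(\rho)=-\nu^{-1}\log d+O(1)$. Since $v>\epsilon$ at the first critical point, there is none before $s(\rho)-C$. Since $v(s(\rho))\ge c$, Step 1 shows that $v$ cannot keep increasing beyond $s(\rho)+C$.

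*Step 3: a lower bound for $J$.* Since $\dot v$ is bounded, $|v|\ge\epsilon/2$ on $[\xi_j-c,\xi_j]$. By (3.1), $H\ge ce^{\kappa\xi_j}$ on $[\xi_j,s_0]$. Set $\xi_{J+1}=s_0$. Step 1 and (3.2) give, for $1\le j\le J$,

$$\xi_{j+1}-\xi_j\le C+\int_{-\epsilon}^{\epsilon}\frac{dx}{\sqrt{ce^{\kappa\xi_j}+\mu^2x^2}}\le C+\frac\kappa\mu|\xi_j|.$$

Thus $|\xi_{j+1}|\ge(1-\kappa/\mu)|\xi_j|-C$. Iterating gives $(1-\kappa/\mu)^J|\xi_1|\le C$. By Step 2,

$$J\ge\frac{\log\log d}{\log\frac\mu{\mu-\kappa}}-C.\tag{3.4}$$

*Step 4: an upper bound for $J$.* Let $j<J$. On $[\xi_j,z_j]$ the function $|v|$ decreases, and it reaches $\epsilon$ within bounded time. After that, $\frac d{ds}|v|\le-\mu|v|$ by (3.2). So $|v(s)|\le Ce^{-\mu(s-\xi_j)}$ on this interval. Since $\kappa<2\mu$, (3.1) gives $\eta_j^2\le Ce^{\kappa\xi_j}$.

Multiplying the inequalities (3.3) at $\xi_j$ and at $\xi_{j+1}$, we obtain
$$\epsilon^2\le Ce^{\kappa\xi_j+\nu(\xi_{j+1}-\xi_j)}.$$
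This says $|\xi_{j+1}|\le(1-\kappa/\nu)|\xi_j|+C$. Hence $|\xi_j|\le C$ once $j-1\ge\log|\xi_1|/\log\frac\nu{\nu-\kappa}$. By Lemma 5, only boundedly many zeros, and so only boundedly many $\xi_j$, lie in $[-C,s_0]$. Therefore

$$J\le\frac{\log\log d}{\log\frac\nu{\nu-\kappa}}+C.\tag{3.5}$$

Divide (3.4) and (3.5) by $\log\log d$, let $d\to\infty$, and then let $\mu\uparrow\nu$. ∎

**Proposition 7.** *Let $p\ge p_m$. Then $Z$ is unbounded if and only if $p=p_m$ and one of the following holds:*

1. *$\Lambda<\Lambda_*$ and $m\ge6$;*
2. *$\Lambda=\Lambda_*$, $\tilde m<m$ and $m\ge10$.*

*In these cases $(\log\log d)/Z(d)$ tends to $\log\frac{m-1}{m-5}$ and $\log\frac{m-1}{m-9}$, respectively, as $d\to\infty$.*

*Proof.* Suppose first that $W'\ge0$ on some interval $(0,T]$. Then $H_d\le0$ there, so $w_d$ has no zero in $(0,T]$. By Lemma 5, $Z$ is bounded. By (2.5) this covers $p>p_m$. By (2.6) it also covers $p=p_m$ when $\Lambda>\Lambda_*$, and when $\Lambda=\Lambda_*$ and $\tilde m\ge m$.

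In the remaining cases, (2.6) shows that Proposition 6 applies. We have $\kappa=2$ if $\Lambda<\Lambda_*$, and $\kappa=4$ if $\Lambda=\Lambda_*$ and $\tilde m<m$. The condition $\kappa<\nu$ reads $m>5$ and $m>9$, respectively. ∎

## 4. An end with $p<p_m$

Put $\delta=\frac12-\frac1{p+1}$. Then $(1+\sigma)\delta=\sigma$, and $p<p_m$ is equivalent to $(m+1)\delta<1$.

**Proposition 8.** *If $p<p_m$, then as $d\to\infty$,*
$$Z(d)\asymp E_d(\pi/4)^\delta\asymp d^{(p-1)(1-\alpha)/2}=d^{1/\tau_m}.$$

*Proof.* Write $w=w_d$ and $Q=\int_0^tq$. Choose $\chi$ with $\frac12-\frac1{m+1}<\chi<\frac1{p+1}$, and let $P=QE+\chi qww'$. Then

$$P'=q\Big[\Big(\tfrac12+\chi-\frac{Qh}q\Big)w'^2+\big(\tfrac1{p+1}-\chi\big)|w|^{p+1}-\big(\tfrac12-\chi\big)\Lambda w^2\Big].$$

Since $Qh/q\to m/(m+1)$ as $t\to0$, we have $P'\ge q(c|w|^{p+1}-C)$ on a fixed interval $(0,T]$. Use (F2) and $d^{p+1}=\rho^{-1/\delta}$. For large $d$ we get

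$$P(t)\ge c\rho^{m+1-1/\delta}\qquad(\rho\le t\le T).$$

Let $\mathcal E=\frac12w'^2+\frac1{p+1}|w|^{p+1}$ and $Y=t\mathcal E^\delta$. Since $|ww'|\le C\mathcal E^{1-\delta}$,

$$P\le Ct^{m+1-1/\delta}\big(Y^{1/\delta}+Y^{1/\delta-1}\big).$$

Compare the two bounds, recalling that $m+1<1/\delta$. Given any $Y_0$, there is $R\ge1$ such that $Y(R\rho)\ge Y_0$ for all large $d$. By (F2), also $Y(R\rho)\le CR$.

Now consider
$$G=\tfrac12\dot v^2+\tfrac1{p+1}|v|^{p+1}=q^{1+\sigma}\Big[\tfrac12(w'+\gamma hw)^2+\tfrac1{p+1}|w|^{p+1}\Big].$$
We have $|hw|\le C\mathcal E^{1/2}/Y$. If $Y_0$ is large, it follows that $G^\delta\asymp t^{\alpha-1}Y$ at $t=R\rho$, with constants independent of $R$.

Moreover, $\dot G=Wv\dot v$ and $|v\dot v|\le CG^{1-\delta}$. Hence
$$|(G^\delta)'|\le C|W|q^{-\sigma}\le Ct^{\alpha-2}\qquad\text{on }(0,\pi/4].$$
Since $\alpha<1$, the variation of $G^\delta$ on $[R\rho,\pi/4]$ is at most $C(R\rho)^{\alpha-1}$. Fix $Y_0$ large enough that the value at $R\rho$ is at least twice this bound, and then fix $R$. We obtain

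$$G^\delta\asymp\omega:=\rho^{\alpha-1}=d^{1/\tau_m}\qquad\text{on }[R\rho,\pi/4].\tag{4.1}$$

At $t=\pi/4$, large values of $G$ and $E$ are comparable. Thus $E_d(\pi/4)^\delta\asymp\omega$.

There is no zero in $[0,\rho]$. On $[\rho,\pi/4]$, (F2) and (4.1) give $|v|^{p-1}+|W|\le C\omega^2$. The $s$-length of $(0,\pi/4]$ is finite, so Sturm comparison gives $Z(d)\le C\omega$.

For the lower bound, consider $t\in[\pi/8,\pi/4]$. There $\omega^2v^2\le CG$ and $|W|v^2=o(G)$. The polar angle $\phi$ of $(\omega v,-\dot v)$ therefore satisfies
$$\dot\phi=\omega\,\frac{\dot v^2+|v|^{p+1}-Wv^2}{\omega^2v^2+\dot v^2}\ge c\omega.$$
Hence $Z(d)\ge c\omega$ for large $d$. ∎

The same proof applies to the weight $q=t^m$. We use this in Section 7.

## 5. Matching the two ends

For $d>0$ let $\tilde w_d$ solve (2.1) with $\tilde w_d(\pi/2)=d$ and $\tilde w_d'(\pi/2)=0$. Write $\tilde v_d,\tilde H_d$ for the associated quantities.

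Use polar coordinates $w=r\cos\theta$, $w'=-r\sin\theta$, normalized by $\theta_d(0)=0$ for $w_d$ and by $\tilde\theta_d(\pi/2)=0$ for $\tilde w_d$. At a zero of $w$ we have $\theta'=1$. So the levels $\frac\pi2+\pi\mathbb Z$ are crossed only upwards, and these crossings count the zeros. In particular $\tilde\theta_d<\pi/2$.

Fix $t_1\in(0,\pi/2)$. In the half-plane $\{(\theta,r):r\ge0\}$ define the curves

$$\Gamma(d)=\big(\theta_d(t_1),r_d(t_1)\big),\qquad\tilde\Gamma_k(d)=\big(\tilde\theta_d(t_1)+k\pi,\tilde r_d(t_1)\big),\qquad k\ge0.$$

By (F1) they extend continuously to $d=0$, with
$$\Gamma(0)=(\theta_0,0),\qquad\tilde\Gamma_k(0)=(\tilde\theta_0+k\pi,0),\qquad-\tfrac\pi2<\theta_0<0<\tilde\theta_0<\tfrac\pi2.$$
For $d>0$ they lie in $\{r>0\}$.

*A global solution with exactly $k$ zeros exists if and only if $\Gamma$ meets $\tilde\Gamma_k$.* Indeed, an intersection corresponds precisely to a global solution with $w(0)>0$ whose angle runs from $0$ to $k\pi$.

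We use the standard *crossing principle*: two paths in a closed rectangle must meet if their endpoints are four distinct boundary points that alternate around the boundary.

**Lemma 9.** *If there is a global solution with exactly $k$ zeros, then there is one with exactly $j$ zeros for each $0\le j<k$.*

*Proof.* Follow $\Gamma$ from its initial point to an intersection with $\tilde\Gamma_k$, and then follow $\tilde\Gamma_k$ back to its initial point. Call this path $\Sigma$, and let $\bar r$ be its maximal height.

Any path in the half-plane that starts on $\{r=0\}$ strictly between the endpoints of $\Sigma$, and reaches height $\bar r$, must meet $\Sigma$. To see this, stop the path when it first reaches $\bar r$, continue vertically to $\bar r+1$, and apply the crossing principle.

By uniqueness for (2.1), each of our curves is disjoint from its horizontal translates by nonzero multiples of $\pi$. If $\bar r$ is attained on the $\tilde\Gamma_k$ part of $\Sigma$, then $\tilde\Gamma_j$ meets $\Sigma$, and so it meets $\Gamma$. Otherwise $\Gamma+((k-j)\pi,0)$ meets $\Sigma$, and so it meets $\tilde\Gamma_k$. In both cases $\Gamma$ meets $\tilde\Gamma_j$. ∎

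**Lemma 10.** *Suppose that $w_{d_*}$ has at least $k+1$ zeros in $(0,t_1]$, and that for some $\tilde d>0$,*
$$\tilde H_{\tilde d}(t_1)>\sup_{0<d\le d_*}|H_d(t_1)|.$$
*Then there is a global solution with exactly $k$ zeros.*

*Proof.* We have $\theta_{d_*}(t_1)\ge k\pi+\pi/2$. As a first path, follow $\Gamma$ from $d=0$ until it first reaches the line $\theta=k\pi+\pi/2$. As a second path, follow $\tilde\Gamma_k$ from $0$ to $\tilde d$, and continue along the vertical ray upwards. The second path stays to the left of that line.

Take a large rectangle with its right side on that line and its bottom on $\{r=0\}$. The first path runs from the bottom to the right side. The second starts on the bottom, to the right of the first, and runs to the top. So the paths meet.

At time $t_1$, $H$ is an even function of $(w,w')$. Along the vertical ray, $(v,\dot v)$ is multiplied by a factor $x\ge1$. Thus $H\ge x^2\tilde H_{\tilde d}(t_1)\ge\tilde H_{\tilde d}(t_1)$ on the ray, and the ray misses the first path. Hence $\Gamma$ meets $\tilde\Gamma_k$. ∎

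## 6. Proofs of Theorems 1 and 2 and of Corollary 4

Let $Z_a$ and $Z_b$ be the counting functions of the two ends. Suppose a global solution has $k$ zeros and absolute values $d_a,d_b$ at the ends. Then

$$k\le Z_a(d_a)+Z_b(d_b)\le k+1.\tag{6.1}$$

### Proof of Theorem 1

The first assertion follows from Lemma 9. We divide the rest into five cases.

**Case 1: $p<p_b$.** We claim that $K=\infty$ if and only if $Z_a$ is unbounded.

Place the $a$-end at $0$ and take $t_1=\pi/4$. By Proposition 8, the data of $\tilde w_d$ at $\pi/4$ tend to infinity as $d\to\infty$. Hence $\tilde H_d(\pi/4)\to\infty$. If $Z_a$ is unbounded, Lemma 10 therefore applies for every $k$.

Conversely, suppose that $Z_a$ is bounded. Then $p\ge p_a$ by Proposition 8. For $p_a\le p<p_b$, Lemma 5 bounds $E(\pi/4)$ for all global solutions. By Proposition 8 and (F1),

$$d_b\ \text{ and }\ Z_b(d_b)\ \text{ are bounded whenever }p_a\le p<p_b.\tag{6.2}$$

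So $K<\infty$ by (6.1), and the claim holds.

Propositions 7 and 8 now give (a), the case $a>b$ of (b), and the case $p<p_b$ of (c).

**Case 2: $p>p_b$.** Both $Z_a$ and $Z_b$ are bounded by Proposition 7. This completes (c).

**Case 3: $a=b$ and $p=p_a$.** If $Z_a=Z_b$ is bounded, then $K<\infty$. Otherwise $\theta_d(\pi/4)$ is unbounded above. It is negative for small $d$, so it takes each value $k\pi/2$ with $k\ge0$. Reflect the corresponding solution about $\pi/4$, evenly if $k$ is even and oddly if $k$ is odd. This gives a global solution with exactly $k$ zeros. Proposition 7 completes (b).

**Case 4: $p=p_b>p_a$, with $b\le5$ or $\lambda\ge\lambda_b$.** Both counting functions are bounded by Proposition 7, so $K<\infty$.

**Case 5: $p=p_b>p_a$ and $b\ge6$.** Place the $b$-end at $0$, so that $(m,\tilde m)=(b,a)$, $\beta>1$ and $\nu>2$.

Apply Lemma 5 from the end $\pi/2$. The functions $\tilde v_d$ are bounded on $(0,\pi/2)$, locally uniformly in $\Lambda$, and

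$$\mathcal H(d,\Lambda):=\lim_{t\to0}\tilde H_d(t)=\tfrac12\int_0^{\pi/2}W'\tilde v_d^2\,dt.$$

The function $W'$ is integrable and affine in $\Lambda$. By dominated convergence, $\mathcal H$ is continuous in $\Lambda$.

We claim that $\mathcal H(d,\Lambda_*)>0$ for small $d$. At $\Lambda=\Lambda_*$, formula (2.6) gives $W'\ge ct^3$ on some interval $(0,T]$. As $d\to0$, the function $\tilde w_d/d$ converges locally uniformly on $(0,\pi/2]$ to a positive solution $\tilde\varphi$ of the linear equation. For $t\le\pi/4$ it satisfies
$$-q\tilde\varphi'=\Lambda_*\int_t^{\pi/2}q\tilde\varphi\ge c.$$
Hence $\tilde\varphi\ge ct^{-2\nu}$ and $q^\gamma\tilde\varphi\ge ct^{-\nu}$ on $(0,T]$. By Fatou's lemma,

$$\liminf_{d\to0}\,d^{-2}\int_0^TW'\tilde v_d^2\ge c\int_0^Tt^{3-2\nu}\,dt=\infty.$$

On the other hand, $d^{-2}\int_T^{\pi/2}W'\tilde v_d^2$ stays bounded. This proves the claim.

Fix $\tilde d$ with $\mathcal H(\tilde d,\Lambda_*)>0$. By continuity, $\mathcal H(\tilde d,\Lambda)>0$ for all $\Lambda<\Lambda_*$ sufficiently close to $\Lambda_*$. Fix any such $\Lambda$. By Lemma 5,
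$$\sup_{d>0}|H_d(t)|\le C\int_0^t|W'|\longrightarrow0\qquad(t\to0).$$
So there is $t_1\in(0,\pi/4)$ with $\tilde H_{\tilde d}(t_1)>\sup_{d>0}|H_d(t_1)|$.

By Lemma 5 and Proposition 7, the number of zeros of $w_d$ in $(0,t_1]$ is $Z(d)-O(1)$, which tends to infinity with $d$. Lemma 10 now applies for every $k$. This completes (d). ∎

### Proof of Theorem 2

By (6.1) and (F1), $\max\{d_a,d_b\}\to\infty$ as $k\to\infty$.

(a) Proposition 8 gives $E(\pi/4)\to\infty$. By (F1), both $d_a$ and $d_b$ must then tend to infinity. Applying Proposition 8 at both ends gives
$$d_a^{1/\tau_a}\asymp Z_a(d_a)\asymp E(\pi/4)^\delta\asymp Z_b(d_b)\asymp d_b^{1/\tau_b}.$$
By (6.1), all these quantities are comparable to $k$.

(b) The other end contributes boundedly many zeros. This follows from (6.2) if $m=a$, and from Proposition 7 if $m=b$. Thus $Z_m(d_m)=k+O(1)$, and Proposition 7 gives the limit. For $m=a$, the bound away from $M_a$ follows from (6.2) and (F1).

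(c) Let $\varepsilon>0$. Proposition 7 and (F1) give, for all $d>0$,
$$\Big|\log\log(e+d)-Z_a(d)\log\tfrac{a-1}{a-5}\Big|\le\varepsilon Z_a(d)+C_\varepsilon.$$
Add these inequalities for $d=d_a$ and $d=d_b$, and use (6.1). ∎

By Rolle's theorem, the critical set of $u_k$ consists of the focal submanifolds and at least $k-1$ parallel hypersurfaces. Thus all conclusions of [FPP, Theorem 1.1] hold whenever $K=\infty$. In Case 3, the symmetric solutions blow up on both focal submanifolds.

### Proof of Corollary 4

Normalize the sectional curvature of $X$ to lie in $[1,4]$. Let $a=N-1$, and let $b=1,3,7$ in the complex, quaternionic and octonionic cases. Then $a>b$. The distance $t$ to $o$ ranges over $[0,\pi/2]$, the radial volume density is $\sin^at\cos^bt$, and $\mathrm{Scal}=N(a+3b)$.

The radial Yamabe equation is therefore (2.1) with
$$p=\frac{N+2}{N-2}=p_a,\qquad\Lambda=\frac{(a-1)(a+1)(a+3b)}{4a}=\Lambda_*.$$
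By Case 1 above and Proposition 7, every number of zeros occurs if $a\ge10$. If $a\le9$, the number of zeros is bounded. ∎

## 7. Proof of Theorem 3

### Part (a)

Fix $k$ and take $(m,\tilde m)=(b,a)$. In this proof constants are independent of $\Lambda$. Put $\zeta=\Lambda^{1/(p-1)}$, and fix $T$ with $h>0$ on $(0,T]$. By (2.2),
$$W'=q^{2\sigma}\big(2\sigma\Lambda h+O(t^{-3})\big)\qquad\text{on }(0,T].$$
Hence there is $R\ge1$ such that, for $t_1=R\Lambda^{-1/2}$ and all large $\Lambda$,

$$W'\ge\sigma\Lambda hq^{2\sigma}>0\qquad\text{on }[t_1,T].\tag{7.1}$$

We verify the hypotheses of Lemma 10 at $t_1$.

*Solutions starting at $0$.* As $\Lambda\to\infty$, the functions $x\mapsto\zeta^{-1}w_{d\zeta}(x/\sqrt\Lambda)$ converge in $C^1[0,R]$, uniformly for bounded $d$, to the solutions of
$$U''+\frac mxU'-U+|U|^{p-1}U=0,\qquad U(0)=d,\quad U'(0)=0.$$
By Proposition 8 for the weight $x^m$, some $d=d_0$ gives at least $k+1$ simple zeros in $(0,1)$. Put $d_*=d_0\zeta$. For large $\Lambda$, the function $w_{d_*}$ has at least $k+1$ zeros in $(0,t_1)$.

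For $d\le d_*$, we have $|w_d|\le C\zeta$ and $|w_d'|\le C\sqrt\Lambda\,\zeta$ at $t_1$. Also $h^2+|h'|\le C\Lambda$ there. Since $m(1+\sigma)>1$,

$$\sup_{d\le d_*}|H_d(t_1)|\le Cq(t_1)^{1+\sigma}\Lambda\zeta^2=o\big(\sqrt\Lambda\,\zeta^2\big).\tag{7.2}$$

*A solution starting at $\pi/2$.* By continuity, choose $\tilde d\in(0,\zeta/2]$ such that $\tilde w=\tilde w_{\tilde d}$ has maximum $\zeta/2$ on $[T/2,\pi/2]$. Wherever $\tilde w>0$ in this interval,
$$(1-2^{1-p})\Lambda q\tilde w\le(q\tilde w')'\le\Lambda q\tilde w.$$
Integrating backwards from $\pi/2$ shows that $\tilde w$ is positive and decreasing on the whole interval. In particular $\tilde w(T/2)=\zeta/2$.

The lower inequality gives $-\tilde w'(t)\ge c\Lambda(T-t)\tilde w(T)$ on $[T/2,T]$. Integrating gives $\tilde w(T)\le C\zeta/\Lambda$. Therefore
$$\tilde H(T)\ge-C\Lambda\tilde w(T)^2\ge-C\zeta^2/\Lambda.$$

The upper inequality, with $q\le1$ and $\tilde w'\le0$, gives $((q\tilde w')^2)'\ge\Lambda(\tilde w^2)'$. Integrating up to $\pi/2$ gives $q|\tilde w'|\le\sqrt\Lambda\,\tilde w$. Thus $\tilde w\ge\zeta/4$ on $[T/2,T/2+c\Lambda^{-1/2}]$. By (7.1), for large $\Lambda$,
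$$\tilde H(t_1)=\tilde H(T)+\tfrac12\int_{t_1}^TW'\tilde v^2\ge c\sqrt\Lambda\,\zeta^2.$$

Together with (7.2), this verifies the hypotheses of Lemma 10. Hence $K\ge k$ for all large $\lambda$. ∎

### Part (b)

Here $\alpha,\beta\ge1$ and $A_m,A_{\tilde m}>0$. For large $\Lambda$, the four coefficients in (2.5) are respectively nonnegative, positive, negative and nonpositive. By Descartes' rule of signs, $W'$ changes sign exactly once, from positive to negative.

For a global solution, $H$ vanishes at both ends by Lemma 5. By (2.3) it first decreases and then increases. Thus $H\le0$ everywhere, and a nonzero global solution has no zero. ∎

### Part (c)

Take $(m,\tilde m)=(a,b)$. The hypothesis on $\lambda$ says that $(p-1)\Lambda=2(a+b+2)$. Put
$$\psi=\sin t\cos t,\qquad f=(a+1)\cos^2t-(b+1)\sin^2t.$$
Then $(q\psi)'=qf$ and $f'=-2(a+b+2)\psi$. For a global solution define
$$P=(p+1)q\psi E+qfww'+(a+b+2)q\psi w^2.$$
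On differentiating, the terms in $ww'$ and $|w|^{p+1}$ cancel, leaving
$$P'=q\Big[\tfrac{p+3}2f-(p+1)\psi h\Big]w'^2+\Big[a+b+2-\tfrac{p-1}2\Lambda\Big]qfw^2.$$
The last term vanishes by hypothesis. Since $\psi h=a\cos^2t-b\sin^2t$,
$$P'=\tfrac{p+3}2\,q\,\big[(1-a\sigma)\cos^2t-(1-b\sigma)\sin^2t\big]w'^2.$$

We have $b\sigma\le1\le a\sigma$ and $a>b$, so the bracket is strictly negative on $(0,\pi/2)$. Since $P$ vanishes at both ends, $w'\equiv0$. ∎
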